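\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
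\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Matrix spherical functions on complex Grassmannians]
{A determinant formula for matrix spherical functions of arbitrary $K$-type on complex Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix spherical functions of the symmetric pair $(\U(n+m),\U(n)\times\U(m))$ are determined in closed form, in every rank and for all $K$-types, with no assumption on multiplicities. They are extracted by an explicit residue from an $n\times n$ determinant. The entries of the determinant are pairwise commuting matrices, each built from Jacobi polynomials in one variable. For one-dimensional $K$-types this is the formula of Berezin and Karpelevich. The same formula gives the $K$-finite matrix coefficients of the generic principal series of $\U(n,m)$. The proof rests on a family of invariant differential operators whose radial parts are multiplicative under parabolic descent.
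\end{abstract}

\maketitle

\section{Introduction}

The complex Grassmannians are among the few symmetric spaces of higher rank whose zonal spherical functions can be written down. By a formula stated by Berezin and Karpelevich \cite{BK} and proved by Hoogenboom \cite{Hoog}, a zonal spherical function in rank $n$ is an $n\times n$ determinant of Jacobi polynomials in one variable, divided by a Vandermonde determinant. The same is true for all one-dimensional $K$-types, see \cite[Ch.~5]{HS}, \cite{Shim}.

For $K$-types of higher dimension the spherical functions are matrix valued, and far less is known. In rank one many cases have been worked out, see e.g.\ \cite{Koor}, \cite{GPT}, \cite{PT}. In higher rank Koelink, van Pruijssen and Rom\'an \cite{KvPR} show how suitable multiplicity free $K$-types lead to matrix orthogonal polynomials in several variables. Koelink and Liu \cite{KL} carry this out for the Grassmannian of $2$-planes and the $K$-types $S^a(\C^2)\otimes\det^b$ with $b\geq0$ or $b\leq -a$. They find the $a+1$ lowest spherical functions, the matrix weight and a second order differential operator, and they describe the other spherical functions by a leading term and a triangular recursion. In \cite[Remark~7.2]{KL} they raise the question whether there is an expression in terms of matrix Jacobi polynomials in one variable, as in the scalar case. Liu \cite{Liu} treats symmetric and exterior powers in arbitrary rank by the same method.

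The case $n=m=2$ also occurs, in another real form, in four-dimensional conformal field theory. There the seed conformal blocks, which correspond to symmetric powers, have been written as finite sums of products of two hypergeometric functions \cite{CEKS}, and general blocks are generated from simpler ones by differential operators \cite{KKS}, \cite{BS}. As far as we know, no analogue of the Berezin--Karpelevich determinant has been found for general $K$-types.

In this paper we show that there is such a formula for every $K$-type and in every rank. The main result is Theorem~\ref{thm:main}. It says that all matrix spherical functions of an irreducible representation of $\U(n+m)$, for $K$-types of degree $d$, are blocks of the single function
\begin{equation*}
\Phi_T(a_\bt)=\frac{C_\la}{\De(a_\bt)}\; a_\bt^{\otimes d}\,
\Res_{y_d=c_d}\cdots\Res_{y_1=c_1}\Bigl(\cY(\by)\,\det\bigl(Q_{ij}\bigr)_{i,j=1}^n\,Q_0\Bigr)\,(a_\circ^{-1})^{\otimes d}.
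\end{equation*}
Here $C_\la$ and $\De$ are the constant and the denominator of the scalar formula, $a_\circ$ is a constant matrix, and $\cY$ and $Q_0$ are elementary matrices which do not depend on the representation. The matrices $Q_{ij}$ commute with each other. The entries of $Q_{ij}$ are combinations of Jacobi polynomials in the single variable $\cos 2t_i$, with explicit coefficients which are rational in $\by$ and in the $\cos t_k$, $\sin t_k$. The left and right $K$-types may differ, and they may occur with any multiplicity. For symmetric powers the residue is simply an evaluation, see Corollary~\ref{cor:sym}. In rank two this expresses all spherical functions of \cite{KL} by Jacobi polynomials in one variable, and it includes the range $-a<b<0$ left open in \cite[\S9]{KL}.

It is a standard principle that matrix spherical functions can be produced from scalar ones by differential operators. The new point is that, for the right generating function of such operators, the radial part is a product of commuting operators of rank one. Two results in type $\mathrm A$ suggested this. Eynard and Prats Ferrer \cite{EPF} express the correlation functions of the Harish-Chandra--Itzykson--Zuber integral by products of commuting matrices, also using resolvents as generating functions. Moreover, the transfer matrices of the closed $\gl_N$ spin chain are determinants of Baxter $Q$-operators, see \cite{BFLMS}, \cite{DM} and references given there. Our matrices \eqref{eq:Li} are essentially the inverses of the Lax operators of \cite{BFLMS}, and the trace used there is replaced by a functional attached to two involutions. The algebraic Lemma~\ref{lem:KN} is a form of a theorem of Khoroshkin and Nazarov \cite{KN}. The residue is a version of the fusion procedure of Jucys and Cherednik, see \cite{Mol}, \cite{OP}. The spanning statement in Theorem~\ref{thm:main} reflects the action of a graded Hecke algebra on multiplicity spaces, see \cite{EFM}, \cite{CT}. We include proofs of these three facts in the form that we need.

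The paper is organised as follows. Subsection~\ref{ssec:setup} fixes the notation. In Section~\ref{sec:structure} we recall the scalar formula and define the matrices $Q_{ij}$. In Section~\ref{sec:D} we introduce a family of invariant differential operators and show that their radial parts are multiplicative. This uses a descent lemma, which is proved in Appendix~\ref{sec:app}. A singular limit then gives the determinant formula for the generating function in Section~\ref{sec:det}, and in Section~\ref{sec:main} we extract the matrix spherical functions. Section~\ref{sec:special} contains special cases, and Section~\ref{sec:noncompact} deals with $\U(n,m)$.

\subsection{General set-up}\label{ssec:setup}
Let $1\leq n\leq m$, $N=n+m$, $r=m-n$, $V=\C^N$, $G=\U(N)$ and $K=\U(n)\times\U(m)$. Passing to $\mathrm{SU}(N)$ makes no difference for what follows. The irreducible representations of $G$ are denoted by $(\pi_\Lam,V^G_\Lam)$, with $\Lam\in\Z^N$ non-increasing, and those of $K$ by $V^K_\mu$. We put $\rho_j=\frac12(N+1)-j$. By a matrix spherical function we mean a function
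\begin{equation}\label{eq:msf}
g\mapsto (j')^\ast\circ\pi_\Lam(g)\circ j,\qquad j\in\Hom_K(V^K_\mu,V^G_\Lam),\quad j'\in\Hom_K(V^K_{\mu'},V^G_\Lam).
\end{equation}
The normalised spherical function of type $\mu$ is $\Phi^\mu_\Lam(g)=\sum_j j^\ast\pi_\Lam(g)j$, where $j$ runs over a maximal set of isometric $K$-embeddings of $V^K_\mu$ with mutually orthogonal images. For multiplicity one this is the function studied in \cite{KvPR}, \cite{KL}.

Fix $b\in\Z$ and let $\chi$ be the character $(k_1,k_2)\mapsto\det(k_1)^b$ of $K$. After multiplying $\pi_\Lam$ by a power of the determinant, any two of its $K$-types occur in $V^{\otimes d}\otimes\chi$ for one and the same $d$. So it suffices to consider these $K$-types. One may always take $b=0$, but other values can make $d$ smaller.

For a vector space $U$ with a fixed basis we define matrices $\Om^U$ and $R^U(y)$ over the enveloping algebra $\cU(\gl(U))$ by
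\begin{equation*}
\Om^U_{\al\be}=E_{\be\al}+\tfrac12(\dim U-1)\,\de_{\al\be},\qquad R^U(y)=(y-\Om^U)^{-1},
\end{equation*}
the latter being a formal series in $y^{-1}$. The enveloping algebra acts on functions by left invariant differential operators. If $X(y)$ is a matrix on a space $W$ with entries in some algebra, and $\by=(y_1,\dots,y_d)$, then we write
\begin{equation*}
X(\by)=X_d(y_d)\cdots X_2(y_2)X_1(y_1),
\end{equation*}
where $X_s$ acts on the $s$-th factor of $W^{\otimes d}$.

\section{Structure theory and the rank one matrices}\label{sec:structure}

\subsection{Structure theory}
The group $K$ is the centraliser of $J=\diag(I_n,-I_m)$. Put $i'=N+1-i$. For $1\leq i\leq n$ let $V_i$ have the basis $(e_i,e_{i'})$, and let $V_0$ be spanned by $e_{n+1},\dots,e_m$. Let $P_i$ be the orthogonal projection onto $V_i$. For $\bt\in\R^n$ the element $a_\bt$ is the identity on $V_0$, and
\begin{equation*}
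a_\bt\vert_{V_i}=e^{t_iH},\qquad H=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad 1\leq i\leq n.
\end{equation*}
These elements form a torus $A$ with $G=KAK$, so \eqref{eq:msf} is determined by its restriction to $A$. We put $a_\circ=a_{(\pi/2,\dots,\pi/2)}$. We call $\bt$ regular if $\sin2t_i\neq0$ for all $i$ and the $\cos^2t_i$ are distinct. Let $\Lm=\bigoplus_{i=0}^n\Lm_i$, where $\Lm_0=\End(V_0)$ and $\Lm_i=\C P_i$ for $i\geq1$. This algebra commutes with $J$ and $A$.

Matrix coefficients of $G$ extend holomorphically to $\GL_N(\C)$, and we often restrict them to real matrices near $a_\bt$. Let $L_A$ be the group of real block diagonal matrices $h=(h_0,\dots,h_n)$, $h_i\in\GL(V_i)$. For $g\in\GL_2(\R)$ put $x(g)=g_{11}g_{22}/\det g$, and near $A$ define
\begin{equation*}
\De(h)=\prod_{1\leq i<k\leq n}\bigl(x(h_i)-x(h_k)\bigr)\prod_{i=1}^n\Bigl(\frac{(h_i)_{21}}{\sqrt{\det h_i}}\Bigr)^r .
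\end{equation*}
So $\De(a_\bt)=\prod_{i<k}(\cos^2t_i-\cos^2t_k)\prod_i\sin^rt_i$.

\subsection{One-dimensional $K$-types}
We recall the scalar case. The set $P^+_G(\chi)$ of those $\la$ for which $V^G_\la$ contains $\chi$ is parametrised by the partitions $\kappa$ with at most $n$ parts:
\begin{equation*}
\la_j=\kappa_j+\max(b,0),\qquad\la_{j'}=-\kappa_j+\min(b,0),\qquad 1\leq j\leq n,
\end{equation*}
and the other entries of $\la$ are zero. The multiplicity of $\chi$ is one. Let $v_\la$ be a unit vector of type $\chi$, and $\phi_\la(g)=\langle\pi_\la(g)v_\la,v_\la\rangle$. Put $\ell_j=\kappa_j+n-j$ and $\nu=\la+\rho$. For $g\in\mathrm{SL}_2(\R)$, $z>0$ and $b\geq0$ define
\begin{equation*}
f_j(zg)=z^b\,g_{21}^{\,r}\,g_{11}^{|b|}\;{}_2F_1\bigl(-\ell_j,\ \ell_j+r+|b|+1;\ r+1;\ -g_{12}g_{21}\bigr).
\end{equation*}
For $b<0$ we replace $g_{11}$ by $g_{22}$. So $f_j(e^{tH})$ is a multiple of $\sin^rt\,\cos^{|b|}t\,P^{(r,|b|)}_{\ell_j}(\cos2t)$. The Berezin--Karpelevich formula states that
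\begin{equation}\label{eq:BK}
\De(h)\,\phi_\la(h)=C_\la\det\bigl(f_j(h_i)\bigr)_{i,j=1}^n,\qquad
C_\la=\frac{\prod_{p=0}^{n-1}p!\,(r+1)_p}{\prod_{i<j}(\ell_i-\ell_j)(\ell_i+\ell_j+r+|b|+1)},
\end{equation}
for $h\in A$. See \cite{BK}, \cite{Hoog} for $b=0$, and \cite[Ch.~5]{HS} combined with \cite{Shim} in general. Both sides of \eqref{eq:BK} transform in the same way under left and right multiplication by elements of $L_A$ near the identity which commute with $J$. Hence \eqref{eq:BK} holds for all $h\in L_A$ near a regular $a_\bt$.

The function $f_j$ is a matrix coefficient of the $\gl_2$-module of highest weight $(\nu_j-\frac12,\nu_{j'}+\frac12)$. On this module $\Om=\Om^{\C^2}$ satisfies $(\Om-\nu_j)(\Om-\nu_{j'})=0$, and $\nu_j+\nu_{j'}=b$. So on $f_j$ and its derivatives
\begin{equation}\label{eq:R2}
R^{\C^2}(y)=\frac{y-b+\Om}{(y-\nu_j)(y-\nu_{j'})}.
\end{equation}

\subsection{The rank one matrices}\label{ssec:Q}
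Let $\bt$ be regular. On the blocks $\Hom(V_i,V_k)$ with $i\neq k$ the operator $1-\Ad(a_\bt^2)$ is invertible, and on these blocks we put
\begin{equation}\label{eq:Pi}
\Pi=\bigl(1-\Ad(a_\bt^2)\bigr)^{-1}\bigl(1-\Ad(J)\bigr).
\end{equation}
Its entries are linear combinations of $1$, $\cot t_i$ and $\cot(t_i\pm t_k)$.

Fix $i\in\{0,\dots,n\}$. Let $\al,\be$ label the basis vectors in $V_i$, and $p,q$ the other basis vectors of $V$. Consider the Weyl algebra with generators $\xi_{p\al}$, $\eta_{\al p}$, in which $[\xi_{p\al},\eta_{\be q}]=\de_{pq}\de_{\al\be}$ and the other commutators vanish. We define a linear functional on it by $\langle1\rangle=1$,
\begin{equation}\label{eq:wick}
\langle\xi_{p\al}\eta_{\be q}\rangle=\Pi(E_{q\be})_{p\al},\qquad
\langle\eta_{\be q}\xi_{p\al}\rangle=\Pi(E_{q\be})_{p\al}-\de_{pq}\de_{\al\be},
\end{equation}
and Wick's rule. That is, the value on a word is the sum, over all bijections between its letters $\xi$ and its letters $\eta$, of the products of the contractions \eqref{eq:wick}, each pair being taken in the order in which it occurs. We view $\xi$, $\eta$ and $R^{V_i}(y)$ as $N\times N$ matrices by adding zeros, and put
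\begin{equation}\label{eq:Li}
\cL^{(i)}(y)=1-P_i+(P_i+\xi)\,R^{V_i}(y)\,(a_\circ P_i+\eta).
\end{equation}
The rank one matrices are the endomorphisms of $V^{\otimes d}$ given by
\begin{equation}\label{eq:Q}
Q_{ij}=\Bigl\langle\bigl(\cL^{(i)}(\by)f_j\bigr)(e^{t_iH})\Bigr\rangle\quad(1\leq i,j\leq n),\qquad
Q_0=\bigl\langle\cL^{(0)}(\by)\,1\bigr\rangle .
\end{equation}
For $m=n$ we have $Q_0=1$.

\begin{remark}\label{rmk:Q}
(i) These matrices are explicit. In $Q_0$ the resolvent is the scalar $(y-\frac12(r-1))^{-1}$, and in $Q_{ij}$ it is given by \eqref{eq:R2}. Wick's rule turns \eqref{eq:Q} into a finite sum over partial permutations of $\{1,\dots,d\}$. The derivatives of $f_j$ which occur are matrix coefficients of one $\gl_2$-module, hence Jacobi polynomials in $\cos2t_i$ times powers of $\sin t_i$ and $\cos t_i$. The number of terms is bounded in terms of $N$ and $d$, and the dependence on $\by$ is rational.

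(ii) The matrices \eqref{eq:Q} commute with $z^{\otimes d}$ for $z\in\Lm$. Indeed, for invertible $z$, conjugating \eqref{eq:Li} by $z$ amounts to conjugating $\xi$ and $\eta$, and $\Ad(z)$ commutes with $\Pi$.
\end{remark}

\section{A multiplicative family of invariant differential operators}\label{sec:D}

In this section we study a less degenerate version of \eqref{eq:Q}, in which the matrices act on an auxiliary space $W$ that is independent of the group.

Let $U$ be a vector space with a basis and a diagonal involution $J$. Let $G_U$ be the group of real invertible matrices on $U$, $\Lg$ its Lie algebra, and $K_U$ the centraliser of $J$ in $G_U$. A smooth function $F$, defined near a point of $G_U$, is called equivariant if $F(k_1gk_2)=\chi_1(k_1)F(g)\chi_2(k_2)$ for $k_1,k_2\in K_U$ near the identity. Here $\chi_1,\chi_2$ are characters of the identity component of $K_U$.

Let $W$ be a second vector space with a basis and with two involutions $J_W$, $J_W'$. On $\Hom(U,W)$ we have the involutions
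\begin{equation*}
\theta(Y)=J_WYJ,\qquad\theta_g(Y)=J'_WY\,g^{-1}Jg,\qquad g\in G_U .
\end{equation*}
We only consider points $g$ at which $1-\theta\theta_g$ is invertible. Then the fixed spaces of $\theta$ and $\theta_g$ meet trivially, and so do their $(-1)$-eigenspaces. Hence the fixed spaces are complementary, and
\begin{equation*}
\Pi_g=(1-\theta\theta_g)^{-1}(1-\theta)
\end{equation*}
is the projection onto the fixed space of $\theta_g$ along that of $\theta$. Let $\cA$ be the Weyl algebra as in Subsection~\ref{ssec:Q}, where now $\al,\be$ label the basis of $U$ and $p,q$ that of $W$. Define $\langle\cdot\rangle_g$ on $\cA$ by \eqref{eq:wick} with $\Pi_g$ in place of $\Pi$, and put
\begin{equation*}
\cL^U(y)=1+\xi\,R^U(y)\,\eta,\qquad(\cD^UF)(g)=\bigl\langle(\cL^U(\by)F)(g)\bigr\rangle_g .
\end{equation*}
So $\cD^U$ is a series in the $y_s^{-1}$ whose coefficients are $\End(W^{\otimes d})$-valued differential operators.

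The group $G_U$ acts on $\cA$ by $g\cdot\xi=\xi g$, $g\cdot\eta=g^{-1}\eta$. The derivative of this action is $x\mapsto[\om(X),x]$, where $\om(E_{\al\be})=-\sum_p\xi_{p\al}\eta_{\be p}$. Applying $\Ad(g)$ to the entries of $\Om^U$ gives $g^{-1}\Om^Ug$. So the entries of $\cL^U(y)$ are $G_U$-invariant, and they commute with $X+\om(X)$ for all $X\in\Lg$.

\begin{lemma}\label{lem:wick}
For $x\in\cA$, $k\in K_U$ and $X\in\Lg$ we have $\langle x\rangle_{kg}=\langle x\rangle_g$, $\langle x\rangle_{gk}=\langle k\cdot x\rangle_g$ and
\begin{equation}\label{eq:deriv}
X\langle x\rangle_g=\langle\om(X)x\rangle_g-\langle\om(X)\rangle_g\,\langle x\rangle_g .
\end{equation}
In particular $\cD^U$ commutes with right translations by $K_U$.
\end{lemma}

\begin{proof}
Let $\cG$ be the span of the entries of $\xi-J_W\xi J$ and $\eta+J\eta J_W$. Define $\cG_g$ in the same way, using $J_W'$ and $g^{-1}Jg$. Then $\cG\oplus\cG_g$ is the span of the generators, so $\cA=\C+\cG_g\cA+\cA\cG$. By the description of $\Pi_g$ as a projection, a contraction vanishes if its first letter is in $\cG_g$ or its second letter is in $\cG$. So $\langle\cdot\rangle_g$ vanishes on $\cG_g\cA+\cA\cG$, and this determines it up to a scalar. We have $\cG_{gg'}=(g')^{-1}\cdot\cG_g$, $\cG_{kg}=\cG_g$ and $k\cdot\cG=\cG$, which gives the first two identities.

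For $z\in\cG_g$ we differentiate $\langle(e^{-sX}\cdot z)x\rangle_{ge^{sX}}=0$ at $s=0$, and find $X\langle zx\rangle_g=\langle\om(X)zx\rangle_g$, with $z$ kept fixed on the left. So the functional $x\mapsto X\langle x\rangle_g-\langle\om(X)x\rangle_g$ vanishes on $\cG_g\cA+\cA\cG$. Evaluating it at $1$ gives \eqref{eq:deriv}.
\end{proof}

Now let $U=U'\oplus U''$, where the summands are spanned by basis vectors and have dimensions $u'$ and $u''$. Let $L=G_{U'}\times G_{U''}$, with Lie algebra $\Ll$. Then $\Lg=\Ln\oplus\Ll\oplus\bar\Ln$, where $\Ln$ consists of the real matrices in $\Hom(U',U'')$ and $\bar\Ln$ of those in $\Hom(U'',U')$. The next lemma is a form of \cite[Thm.~2.1]{KN}.

\begin{lemma}\label{lem:KN}
Let $\cI$ be the span of the elements $(X+\om(X))x$ and $x\bar X$, where $X\in\Ln$, $\bar X\in\bar\Ln$ and $x\in\cU(\Lg)\otimes\cA$. Then, entry by entry,
\begin{equation*}
\cL^U(\by)\equiv\cL^{U'}(\by-\tfrac12u'')\;\cL^{U''}(\by+\tfrac12u')\pmod\cI .
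\end{equation*}
\end{lemma}

\begin{proof}
Let $d=1$, and write $\Om=\Om^U$, $R=R^U(y)$, $R'=R^{U'}(y-\frac12u'')$, $R''=R^{U''}(y+\frac12u')$. The indices $\be,\be'$ refer to $U'$, and $\al,\ga$ to $U''$. We first work modulo $\cU(\Lg)\bar\Ln$, which is stable under right multiplication by $\cU(\Ll)$. Since $\Om_{\ga\be}\in\bar\Ln$, induction on the powers of $\Om$ gives $R_{\ga\be}\equiv0$ and $R_{\be'\be}\equiv R'_{\be'\be}$.

For any index $\varkappa$ we have $[E_{\ga\be},R_{\varkappa\be}]=R_{\varkappa\ga}-\de_{\varkappa\ga}R_{\be\be}$. So the $(\varkappa,\ga)$-entry of $R(y-\Om)=1$ reads
\begin{equation*}
\sum_\al R_{\varkappa\al}\,(y+u'-\Om)_{\al\ga}=\de_{\varkappa\ga}\Bigl(1+\sum_\be R_{\be\be}\Bigr)+\sum_\be E_{\ga\be}R_{\varkappa\be}.
\end{equation*}
Multiplying by $R''$ on the right we find
\begin{equation*}
R_{\ga\al}\equiv(1+\Tr R')\,R''_{\ga\al},\qquad R_{\be'\al}\equiv\sum_{\be,\ga}E_{\ga\be}\,R'_{\be'\be}\,R''_{\ga\al}.
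\end{equation*}
Modulo $\cI$ a factor $E_{\ga\be}\in\Ln$ on the far left can be replaced by $\sum_q\xi_{q\ga}\eta_{\be q}$. Write $\xi',\xi'',\eta',\eta''$ for the blocks of $\xi$ and $\eta$. Using $\eta_{\be q}\xi_{p\be'}=\xi_{p\be'}\eta_{\be q}-\de_{pq}\de_{\be\be'}$, the entries $R_{\be'\al}$ contribute
\begin{equation*}
\xi'R'\eta'\;\xi''R''\eta''-(\Tr R')\,\xi''R''\eta''
\end{equation*}
to $\xi R\eta$. The trace terms cancel, so $1+\xi R\eta\equiv(1+\xi'R'\eta')(1+\xi''R''\eta'')$.

The space $\cI$ is stable under left multiplication by the entries of $\cL^U(y)$ and under right multiplication by $\cU(\Ll)\otimes\cA$. So for general $d$ we can replace the factors of $\cL^U(\by)$ one at a time, starting from the right. Since the entries of $\cL^{U'}$ commute with those of $\cL^{U''}$, the lemma follows.
\end{proof}

Assume that $J$ has trace zero on $U'$. Then the eigenspaces $\Ln_\pm$ of $\Ad(J)$ in $\Ln$ have the same dimension. With respect to bases of matrix units we put, for $h=(h',h'')$ in the identity component of $L$,
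\begin{equation*}
\tau(h)=\det\bigl(\mathrm{pr}_{\Ln_-}\circ\Ad(h)\colon\Ln_+\to\Ln_-\bigr),\qquad
\tilde\tau(h)=\tau(h)\,(\det h')^{u''/2}(\det h'')^{-u'/2}.
\end{equation*}
We define $\bar\Ln_\pm$ and $\bar\tau$ in the same way from $\bar\Ln$.

\begin{prop}\label{prop:mult}
Let $g_0$ be in the identity component of $L$ with $\tau(g_0)\bar\tau(g_0)\neq0$, and let $F$ be equivariant near $g_0$. Then near $g_0$
\begin{equation*}
\tilde\tau\cdot(\cD^UF)\vert_L=\cD^{U'}\cD^{U''}\bigl(\tilde\tau\,F\vert_L\bigr).
\end{equation*}
\end{prop}

\begin{proof}
We use the space $\cS$, the element $S\in\cS$ and the map $B$ of Lemma~\ref{lem:descent}. By Lemma~\ref{lem:wick} and Lemma~\ref{lem:descent}(iii),
\begin{equation}\label{eq:BDS}
\tau\cdot(\cD^UF)\vert_L=B\bigl(\langle\cL^U(\by)S\rangle\bigr).
\end{equation}
We claim that $B(\langle xS\rangle)=0$ for $x\in\cI$. Since $\bar\Ln S=0$, it suffices to consider $\langle(X+\om(X))\Psi\rangle$ with $X\in\Ln$ and $\Psi\in\cS\otimes\cA$. By \eqref{eq:deriv} this equals $X\langle\Psi\rangle+\langle\om(X)\rangle\langle\Psi\rangle$. By \eqref{eq:wick}, $-\langle\om(X)\rangle_g$ is the trace of $Y\mapsto\Pi_g(Y)X$. For $g\in\exp(\Ln)L$ both $J$ and $g$ preserve $U''$, so $\Pi_g$ preserves $\{Y\mid YU''=0\}$. Right multiplication by $X$ maps into this subspace and vanishes on it. Hence $\langle\om(X)\rangle_g=0$ on $\exp(\Ln)L$, and the claim follows from Lemma~\ref{lem:descent}(i).

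So we can use Lemma~\ref{lem:KN} in \eqref{eq:BDS}. For $g\in L$ the operator $\Pi_g$ is block diagonal, and $\langle\cdot\rangle_g$ is the product of the functionals for $U'$ and $U''$. By Lemma~\ref{lem:descent}(ii), \eqref{eq:BDS} equals $\cD^{U'}\cD^{U''}(\tau F\vert_L)$ with $\by$ shifted as in Lemma~\ref{lem:KN}. Since $\Om\circ\det^s=\det^s\circ\,(\Om+s)$, replacing $\tau$ by $\tilde\tau$ removes the shifts.
\end{proof}

\begin{corollary}\label{cor:mult}
\begin{enumerate}[\rm(i)]
\item If $\bt$ is regular and $F$ is equivariant near $a_\bt$, then
\[
\De\cdot(\cD^VF)\vert_{L_A}=\cD^{V_1}\cdots\cD^{V_n}\cD^{V_0}\bigl(\De\,F\vert_{L_A}\bigr).
\]
\item Let $U=\C^2$ and $J=\diag(1,-1)$. Let $f$ and $f'$ be equivariant near $e^{tH}$ and $e^{t'H}$, with the same pair of characters. Then $(\cD^Uf)(e^{tH})$ and $(\cD^Uf')(e^{t'H})$ commute.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $U'=V_i$ with $i\geq1$. For $U''=V_k$, $k\geq1$, a $2\times2$ determinant gives $\tilde\tau=\pm(x(h_i)-x(h_k))$. For $U''=V_0$ we get $\tilde\tau=\pm\bigl((h_i)_{21}/\sqrt{\det h_i}\bigr)^r$. Up to powers of determinants $\bar\tau$ is given by the same expressions, with $(h_i)_{12}$ in place of $(h_i)_{21}$. If $U''$ is a sum of several blocks, then on block diagonal matrices $\tilde\tau$ and $\bar\tau$ are the products of these factors. So they do not vanish at $a_\bt$. For fixed $h'$ the function $\tilde\tau F\vert_L$ is again equivariant in $h''$. Splitting off $V_1,V_2,\dots$ in turn proves (i).

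In (ii) we may assume $\cos^2t\neq\cos^2t'$, by continuity. The function $f(h')f'(h'')/(x(h')-x(h''))$ transforms by characters which extend to $K_{U\oplus U}$. So it extends to an equivariant function $F$ on $G_{U\oplus U}$, see the beginning of Appendix~\ref{sec:app}. Now apply Proposition~\ref{prop:mult} to $F$ for both orderings of the two summands.
\end{proof}

\section{The determinant formula}\label{sec:det}

For $\la\in P^+_G(\chi)$ we define the generating function
\begin{equation}\label{eq:Z}
Z_\la(g)=\bigl(R^V(\by)\phi_\la\bigr)(g)=(v_\la^\ast\otimes1)\,(\pi_\la(g)\otimes1)\,R^V(\by)\,(v_\la\otimes1).
\end{equation}
It takes values in $\End(V^{\otimes d})$ and is rational in $\by$. Since $\phi_\la$ is invariant under conjugation by $K$, the matrix $Z_\la(a_\bt)$ commutes with $z^{\otimes d}$ for all $z\in\Lm$.

\begin{theorem}\label{thm:det}
For regular $\bt$ the matrices $Q_{ij}$, $1\leq i,j\leq n$, commute pairwise, also when they belong to different $\la\in P^+_G(\chi)$. Moreover,
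\begin{equation*}
Z_\la(a_\bt)=\frac{C_\la}{\De(a_\bt)}\,\det\bigl(Q_{ij}\bigr)_{i,j=1}^n\;Q_0\,(a_\circ^{-1})^{\otimes d}.
\end{equation*}
\end{theorem}

The idea is to let the two involutions on $W$ approach $J$ and $a_\bt^{-1}Ja_\bt$. Then $\cD^V\phi_\la$ has a pole, and its leading coefficient is essentially $Z_\la$.

\begin{proof}
Put $a=a_\bt$. Let $V_0^+$ be a second copy of $V_0$, and let $W=\bigoplus_{i=0}^nW_i\supset V$, where $W_0=V_0^+\oplus V_0$ and $W_i=V_i$ for $i\geq1$. Each $W_i$ is a sum of copies of $\C^2$, on which we let $H$ act as before and $J_W$ as $\diag(1,-1)$. So $J_W$ extends $J$. We extend $a$ by the identity on $V_0^+$ and take $J_W'=J_Wa^2e^{2\ep H}$. Then
\begin{equation*}
\theta\theta_a(Y)=e^{2\ep H}a^2Ya^{-2},\qquad Y\in\Hom(V,W),
\end{equation*}
so $1-\theta\theta_a$ is invertible for small $\ep\neq0$. By Corollary~\ref{cor:mult} and \eqref{eq:BK},
\begin{equation}\label{eq:eps}
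\De(a)\,(\cD^V\phi_\la)(a)=C_\la\det(D_{ij})\,D_0,\qquad D_{ij}=(\cD^{V_i}f_j)(e^{t_iH}),\quad D_0=\cD^{V_0}1,
\end{equation}
and the $D_{ij}$ commute.

We determine the behaviour of the contractions as $\ep\to0$. The operator $\Pi_a$ preserves each block $\Hom(V_i,W_k)$. We call the letters $\xi,\eta$ of a block inner if $i=k$, and outer otherwise. On the outer blocks $\Pi_a$ is regular at $\ep=0$. Its limit preserves $\Hom(V_i,V_0^+)$ for $i\geq1$ and equals \eqref{eq:Pi} on $\Hom(V_i,V_k)$. On $\Hom(V_i,W_i)$ the fixed space of $Y\mapsto a^2Ya^{-2}$ is $\Lm_i\oplus H\Lm_i$, and $\theta$ is $1$ on $\Lm_i$ and $-1$ on $H\Lm_i$. We have $(1-e^{2\ep H})^{-1}=H/(2\ep)+O(1)$. So $\ep\Pi_a$ tends to the operator which sends $Hz$ to $-z$ for $z\in\Lm_i$ and vanishes on the orthogonal complement of $H\Lm_i$.

Let $\zeta_0,\dots,\zeta_n$ be independent standard complex Gaussian vectors in $\Lm_0,\dots,\Lm_n$ for the Hilbert--Schmidt inner product. Let $\varpi\colon W\to V$ be $H$ followed by the orthogonal projection onto $V$. As $H$ is real and skew-symmetric, the above says that for inner letters of the $i$-th block
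\begin{equation*}
\lim_{\ep\to0}\ep\langle\xi_{p\al}\eta_{\be q}\rangle_a=\lim_{\ep\to0}\ep\langle\eta_{\be q}\xi_{p\al}\rangle_a=\E\bigl[(\zeta_i)_{p\al}\,(\zeta_i^\ast\varpi)_{\be q}\bigr].
\end{equation*}
So by Wick's rule a word with $e$ inner letters $\xi$ has value $O(\ep^{-e})$. The coefficient of $\ep^{-e}$ is found by substituting $\zeta_i$ and $\zeta_i^\ast\varpi$ for the inner blocks of $\xi$ and $\eta$, taking the expectation, and contracting the outer letters at $\ep=0$.

On the left hand side of \eqref{eq:eps} each word has at most $d$ letters $\xi$. With $\zeta=\sum_i\zeta_i\in\Lm$ we get
\begin{equation}\label{eq:limL}
\lim_{\ep\to0}\ep^d(\cD^V\phi_\la)(a)=\E\bigl[\zeta^{\otimes d}Z_\la(a)(\zeta^\ast\varpi)^{\otimes d}\bigr]=\Gamma\,Z_\la(a)\,\varpi^{\otimes d},
\end{equation}
where $\Gamma=\E[(\zeta\zeta^\ast)^{\otimes d}]$. Put $z_i=1-P_i+\zeta_i$ and $\Gamma_i=\E[(z_iz_i^\ast)^{\otimes d}]$. The $\Gamma_i$ are positive definite on $V^{\otimes d}$, and their product is $\Gamma$. They commute with each other and, by Remark~\ref{rmk:Q}(ii), with all matrices \eqref{eq:Q}.

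For the right hand side let $\tilde P_i$ be the projection onto $W_i$, and let $N_i$ be the operator on $W^{\otimes d}$ which counts the tensor factors in $W_i$. Contractions only pair letters of the same block, so the $N_i$ commute with all $D_{kj}$ and with $D_0$. Moreover $\sum_iN_i=d$. Write $\cL^{V_i}=(1-\tilde P_i)+\tilde P_i+\xi R^{V_i}\eta$ and expand $\cL^{V_i}(\by)$. A term with values in the eigenspace $N_i=e$ has at most $e$ inner letters $\xi$, with equality exactly if the summand $\tilde P_i$ is not used. Hence $\ep^{N_i}D_{ij}$ and $\ep^{N_0}D_0$ have limits, which are obtained by replacing $\cL^{V_i}(y)$ by
\begin{equation}\label{eq:limLax}
1-\tilde P_i+(\zeta_i+\xi)\,R^{V_i}(y)\,(\zeta_i^\ast\varpi+\eta),
\end{equation}
where $\xi$ and $\eta$ now contain only the outer letters.

Put $\varpi_0=a_\circ^{-1}\varpi$, which is the identity on $W_i$ for $i\geq1$. For $i=0$ the matrix \eqref{eq:limLax} equals $z_0\cL^{(0)}(y)z_0^\ast\varpi_0$. For $i\geq1$ we restrict to $V^{\otimes d}$. Then no letter $\eta$ belonging to $V_0^+$ occurs, so the letters $\xi$ belonging to $V_0^+$ do not contribute either, and \eqref{eq:limLax} becomes $z_i\cL^{(i)}(y)z_i^\ast$. By Remark~\ref{rmk:Q}(ii),
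\begin{equation}\label{eq:limR}
\lim_{\ep\to0}\ep^{N_0}D_0=\Gamma_0\,Q_0\,\varpi_0^{\otimes d},\qquad
\lim_{\ep\to0}\ep^{N_i}D_{ij}\big\vert_{V^{\otimes d}}=\Gamma_i\,Q_{ij}.
\end{equation}
The functions $f_j$ have the same characters for all $j$ and all $\la\in P^+_G(\chi)$. So Corollary~\ref{cor:mult}(ii) and \eqref{eq:limR} show that the $Q_{ij}$ commute. Finally we multiply \eqref{eq:eps} by $\ep^d$ and use \eqref{eq:limL} and \eqref{eq:limR}. This gives
\begin{equation*}
\De(a)\,\Gamma\,Z_\la(a)\,a_\circ^{\otimes d}\,\varpi_0^{\otimes d}=C_\la\,\Gamma\det(Q_{ij})\,Q_0\,\varpi_0^{\otimes d}.
\end{equation*}
Since $\Gamma$ is invertible and $\varpi_0$ is onto $V$, the theorem follows.
\end{proof}

The following consequence can be stated without the matrices $Q_{ij}$.

\begin{corollary}\label{cor:giambelli}
Let $b=0$, and fix $\by$ and a regular $\bt$. For $\la$ corresponding to the partition $\kappa$ put $s_\kappa=C_0C_\la^{-1}\prod_{p=1}^d(y_p-\rho_1)\,Z_\la(a_\bt)$. Then the matrices $s_\kappa$ commute pairwise, and they satisfy Giambelli's identity $s_\kappa=\det\bigl(s_{(\al_i\mid\be_j)}\bigr)$, where $\kappa=(\al\mid\be)$ in Frobenius notation.
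\end{corollary}

\begin{proof}
We have $Z_0=\prod_p(y_p-\rho_1)^{-1}$. So $s_\kappa$ is the determinant $\det(Q_{ij})$ for $\la$, divided by the same determinant for $0$. These are maximal minors of one $n\times\infty$ matrix over a commutative ring, with columns labelled by the degree $\ell\geq0$. After row operations its first $n$ columns form the identity matrix. Then the remaining entries are, up to sign, the $s_\kappa$ for hooks, and every $s_\kappa$ is up to sign a minor of these entries. The signs do not depend on the matrix, so they are the same as for Schur polynomials.
\end{proof}

\section{Matrix spherical functions of arbitrary $K$-type}\label{sec:main}

A path $T$ from $\la\in P^+_G(\chi)$ to $\Lam$ is a sequence of highest weights $\la=\la^0,\la^1,\dots,\la^d=\Lam$ with $\la^s=\la^{s-1}+e_{i_s}$. Its contents are $c_s=(\la^{s-1}+\rho)_{i_s}$. By Pieri's rule $T$ determines, up to a phase, an isometric $G$-embedding $\iota_T\colon V^G_\Lam\to V^G_\la\otimes V^{\otimes d}$. The images for all paths starting at $\la$ form an orthogonal decomposition of $V^G_\la\otimes V^{\otimes d}$. We define
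\begin{equation*}
j_T\in\Hom_K(V^{\otimes d}\otimes\chi,V^G_\Lam),\quad j_T(w)=\iota_T^\ast(v_\la\otimes w),\qquad\Phi_T(g)=j_T^\ast\,\pi_\Lam(g)\,j_T .
\end{equation*}
Let $\si_{ps}$ be the transposition of the tensor factors $p$ and $s$ of $V^{\otimes d}$, and put
\begin{equation*}
\cY(\by)=(Y_2Y_3\cdots Y_d)^{-1},\qquad Y_s=\Bigl(1-\frac{\si_{1s}}{y_s-y_1}\Bigr)\cdots\Bigl(1-\frac{\si_{s-1,s}}{y_s-y_{s-1}}\Bigr).
\end{equation*}
Note that $(1-\si/u)^{-1}=u(u+\si)/(u^2-1)$ for a transposition $\si$.

\begin{theorem}\label{thm:main}
Assume that $V^G_\Lam$ has a $K$-type in common with $V^{\otimes d}\otimes\chi$. Then there is a path $T$ from some $\la\in P^+_G(\chi)$ to $\Lam$, and for any such path the following holds.
\begin{enumerate}[\rm(i)]
\item For regular $\bt$, with the residue in $y_1$ taken first,
\begin{equation}\label{eq:main}
\Phi_T(a_\bt)=\frac{C_\la}{\De(a_\bt)}\;a_\bt^{\otimes d}\Res_{y_d=c_d}\cdots\Res_{y_1=c_1}\Bigl(\cY(\by)\det\bigl(Q_{ij}\bigr)_{i,j=1}^n\,Q_0\Bigr)(a_\circ^{-1})^{\otimes d}.
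\end{equation}
At each step the pole is at most simple.
\item Every element of $\Hom_K(V^{\otimes d}\otimes\chi,V^G_\Lam)$ is of the form $j_Tw$ with $w\in\End_K(V^{\otimes d})$. So, for $K$-types $\mu,\mu'$ in $V^{\otimes d}\otimes\chi$, the matrix spherical functions \eqref{eq:msf} are exactly the functions $(\jmath')^\ast\,\Phi_T\,\jmath$, where $\jmath$ and $\jmath'$ are $K$-maps from $V^K_\mu$ and $V^K_{\mu'}$ to $V^{\otimes d}\otimes\chi$.
\end{enumerate}
Moreover, for any isometric $K$-embedding $\jmath\colon V^K_\mu\to V^{\otimes d}\otimes\chi$,
\begin{equation}\label{eq:normalised}
\Phi^\mu_\Lam=\frac{\dim V^K_\mu}{\dim V^G_\Lam}\sum_{\la\in P^+_G(\chi)}\dim V^G_\la\sum_{T\colon\la\to\Lam}\jmath^\ast\,\Phi_T\,\jmath .
\end{equation}
\end{theorem}

\begin{remark}
The maps $\jmath$ and $\jmath'$ are given by Young symmetrisers and do not involve $\Lam$. So the formula requires no knowledge of the embeddings of a $K$-type into $V^G_\Lam$, which are the main difficulty in \cite{KL}, \cite{Liu}.
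\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have
\begin{equation}\label{eq:frob}
\Hom_K(V^{\otimes d}\otimes\chi,V^G_\Lam)\cong\Hom_K\bigl(\chi,V^G_\Lam\otimes(V^\ast)^{\otimes d}\bigr)\cong\bigoplus_{\la\in P^+_G(\chi)}\Hom_G(V^G_\la\otimes V^{\otimes d},V^G_\Lam),
\end{equation}
and $j_T$ corresponds to $\iota_T^\ast$. So the $j_T$ form a basis of the left hand side, and in particular a path exists.

(i) On $V^G_\la\otimes V^{\otimes d}$ consider the commuting Jucys--Murphy operators $X_s=\Om_s+\sum_{p<s}\si_{ps}$, where $\Om=\Om^V$. Comparing Casimir eigenvalues shows that $X_s$ acts on the image of $\iota_T$ by $c_s$. We claim that the projection $e_T=\iota_T\iota_T^\ast$ satisfies
\begin{equation}\label{eq:fusion}
e_T=\Res_{y_d=c_d}\cdots\Res_{y_1=c_1}\cY(\by)\,R^V(\by),
\end{equation}
with simple poles. Let $e$ be the projection belonging to the first $d-1$ steps of $T$. On its image $X_d$ is diagonalisable, and different last steps give different eigenvalues. So $e_T=\Res_{y=c_d}(y-X_d)^{-1}e$. Put $X^{(s)}=\Om_d+\sum_{p\leq s}\si_{pd}$. Then $X^{(s-1)}\si_{sd}=\si_{sd}X_s$ for $s<d$, so that
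\begin{equation*}
(y-X^{(s-1)})\Bigl(1-\frac{\si_{sd}}{y-c_s}\Bigr)=y-X^{(s)}\qquad\text{on }\ker(X_s-c_s).
\end{equation*}
Since $X_s$ commutes with $\si_{pd}$ for $s<p<d$, we can apply this for $s=1,\dots,d-1$ in turn. This gives $(y-\Om_d)Y_d\,e=(y-X_d)\,e$, where $Y_d$ is evaluated at $(c_1,\dots,c_{d-1},y)$. Hence $(y-X_d)^{-1}e=Y_d^{-1}(y-\Om_d)^{-1}e$. As $\Om_d$ commutes with $Y_s$ for $s<d$, \eqref{eq:fusion} follows by induction on $d$.

Now $\Phi_T(g)=(v_\la^\ast\otimes1)(\pi_\la(g)\otimes g^{\otimes d})\,e_T\,(v_\la\otimes1)$. So \eqref{eq:main} follows from \eqref{eq:fusion}, \eqref{eq:Z} and Theorem~\ref{thm:det}.

(ii) The map $\iota_T^\ast$ has the right inverse $\iota_T$, and $\iota_T^\ast X_s=c_s\iota_T^\ast$. So it suffices to show that $\Hom_K(V^{\otimes d}\otimes\chi,V^G_\la\otimes V^{\otimes d})$ is spanned by the maps
\begin{equation}\label{eq:span}
X_1^{p_1}\cdots X_d^{p_d}\,(v_\la\otimes w),\qquad w\in\End_K(V^{\otimes d}).
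\end{equation}
Filter $V^G_\la=\cU(\gl_N)v_\la$ by the degree in the enveloping algebra. The associated graded $K$-module is a quotient of $S(\Lp)\otimes\chi$, where $\Lp$ is the $(-1)$-eigenspace of $\Ad(J)$. We identify $S(\Lp)$ with the polynomials in $M\in\Lp$ by the trace form, so that $\Om$ has symbol $M$. By complete reducibility the symbol of a $K$-map comes from $(S(\Lp)\otimes\End(V^{\otimes d}))^K$. By the first fundamental theorem of invariant theory for $\GL_n\times\GL_m$, this space is spanned by the elements $\prod_i\Tr(M^{q_i})\,M_1^{p_1}\cdots M_d^{p_d}\,w$. Such an element is the symbol of \eqref{eq:span} multiplied by $\prod_i\Tr(\Om^{q_i})$, and the latter is central and acts on $V^G_\la$ as a scalar. Induction on the degree proves (ii).

Finally, apply Schur's lemma to the maps $V^G_\la\to V^G_\Lam\otimes(V^\ast)^{\otimes d}$ in \eqref{eq:frob}. It shows that the basis $(j_T)$ is orthogonal for the Hilbert--Schmidt inner product, with $\|j_T\|^2=\dim V^G_\Lam/\dim V^G_\la$. The sum of $\jmath^\ast u^\ast\pi_\Lam(g)u\jmath$ over an orthonormal basis $(u)$ of \eqref{eq:frob} does not depend on the basis. A second orthonormal basis consists of the maps $j\jmath^\ast/\sqrt{\dim V^K_\mu}$, with $j$ as in the definition of $\Phi^\mu_\Lam$, together with maps vanishing on the image of $\jmath$. Comparing the two sums gives \eqref{eq:normalised}.
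\end{proof}

\section{Special cases}\label{sec:special}

\subsection{The case $d=1$}
Let $m=n$, $b=0$ and $d=1$. Then $f(t)=f_j(e^{tH})$ is the Legendre polynomial $P_{\ell_j}(\cos2t)$, and $\nu_j=\ell_j+\frac12$. At $e^{tH}$ we have $\Om f_j=\frac12(f-f'H)$. The matrix $Q_{ij}$ preserves each $V_k$, and \eqref{eq:R2} and \eqref{eq:wick} give
\begin{align*}
Q_{ij}\vert_{V_i}&=\frac{(y+\frac12)f(t_i)H+\frac12f'(t_i)}{y^2-\nu_j^2},\\
Q_{ij}\vert_{V_k}&=f(t_i)+\frac1{y^2-\nu_j^2}\Bigl((y+\tfrac12)f(t_i)+\frac{(y+\frac12)f(t_i)\sin(2t_k)\,H+\frac12f'(t_i)\sin2t_i}{\cos2t_i-\cos2t_k}\Bigr)
\end{align*}
for $k\neq i$. As a check take $n=2$ and $\la=0$, so that $(\ell_1,\ell_2)=(1,0)$. Then
\begin{equation*}
Q_{11}Q_{22}-Q_{12}Q_{21}=\frac{\cos2t_1-\cos2t_2}{y-\frac32}\,a_\circ,
\end{equation*}
and Theorem~\ref{thm:det} returns $Z_0=(y-\rho_1)^{-1}$, as it should.

\subsection{Symmetric powers}
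Let $V^K_\mu=S^d(\C^n)\otimes\chi$ with $b\in\Z$ arbitrary, and let $\jmath$ be its inclusion in $V^{\otimes d}\otimes\chi$. Suppose that $V^G_\Lam$ contains $V^K_\mu$. As in \eqref{eq:frob} there is a $\la\in P^+_G(\chi)$ with $V^G_\Lam\subset V^G_\la\otimes S^d(V)$. This means that $\sum_i(\Lam_i-\la_i)=d$, $\Lam_i\geq\la_i$ for all $i$, and $\Lam_i\leq\la_{i-1}$ for $i>1$. Let $c_1,\dots,c_d$ be the list of the numbers
\begin{equation*}
\nu_i,\ \nu_i+1,\ \dots,\ \nu_i+\Lam_i-\la_i-1,\qquad i=1,\dots,N.
\end{equation*}
The matrices $\prod_s(y_s-\nu_j)(y_s-\nu_{j'})\,Q_{ij}$ and $\prod_s(y_s-\nu_{n+1})\,Q_0$ are polynomial in $\by$ by Remark~\ref{rmk:Q}(i). Let $\hat Q_{ij}$ and $\hat Q_0$ be their values at $\by=(c_1,\dots,c_d)$, except that $\hat Q_0=1$ for $m=n$.

\begin{corollary}\label{cor:sym}
There is a constant $C$, determined by $\Phi^\mu_\Lam(e)=1$, such that for regular $\bt$
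\begin{equation*}
\Phi^\mu_\Lam(a_\bt)=\frac{C}{\De(a_\bt)}\;\jmath^\ast\,a_\bt^{\otimes d}\,\det\bigl(\hat Q_{ij}\bigr)_{i,j=1}^n\,\hat Q_0\,(a_\circ^{-1})^{\otimes d}\,\jmath .
\end{equation*}
\end{corollary}

\begin{proof}
Let $T$ be the path which fills the rows from top to bottom, so that its contents are the $c_s$. Since $V^K_\mu$ occurs once in $V^{\otimes d}\otimes\chi$, Theorem~\ref{thm:main}(ii) shows that it occurs once in $V^G_\Lam$ and that $\Phi^\mu_\Lam$ is a multiple of $\jmath^\ast\Phi_T\jmath$. We have
\[
\jmath^\ast\cY(\by)=\prod_{p<s}\frac{y_s-y_p}{y_s-y_p-1}\;\jmath^\ast .
\]
So \eqref{eq:main} gives the residue of a scalar function times a matrix polynomial in $\by$. The contents in row $i>1$ lie between $\nu_i$ and $\nu_{i-1}-2$. Hence at each step the scalar function has exactly a simple pole. It comes from $y_s-\nu_i$ for the first box of a row, and from $y_s-c_{s-1}-1$ for the other boxes.
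\end{proof}

\begin{remark}
For $n=2$, $d=a$ and $b\geq0$, the diagonals of the functions $\Phi^\mu_\Lam(a_\bt)$ are the rows of the matrix polynomials $R_{\mathbf d}$ of \cite[Thm.~7.1]{KL}, multiplied by the explicit Krawtchouk matrix of \cite[\S5]{KL}. So $R_{\mathbf d}$ is expressed by $(\hat Q_{11}\hat Q_{22}-\hat Q_{12}\hat Q_{21})/\De$, in analogy with the scalar formula recalled in \cite[Remark~7.2]{KL}. The entries $D_{ij}$ in \eqref{eq:eps} are values at $t_i$ of matrix functions of one variable, and the rational dependence of $Q_{ij}$ on the other $t_k$ enters only through the choice of $J_W'$. We do not claim that the $Q_{ij}$ are themselves matrix orthogonal polynomials.
\end{remark}

\section{The noncompact case}\label{sec:noncompact}

For $\bt\in i\R^n$ the elements $a_\bt$ form a maximal split subgroup of $\U(n,m)$. We label the minimal principal series by those $\Lam\in\C^N$ for which $\Lam_j+\Lam_{j'}\in\Z$ for $j\leq n$ and $(\Lam_{n+1},\dots,\Lam_m)$ is a highest weight of $\U(r)$. The representation $I_\Lam$ is induced from the representation of $M=\U(1)^n\times\U(r)$ with these weights, with continuous parameters $(\Lam+\rho)_j-(\Lam+\rho)_{j'}$, and it has infinitesimal character $\Lam+\rho$. Generic means that the continuous parameters avoid a countable union of hyperplanes. Paths are defined as before, using these labels. As in Subsection~\ref{ssec:setup} it suffices to consider $K$-types in $V^{\otimes d}$, and we take $b=0$.

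\begin{theorem}\label{thm:noncompact}
Let $\Lam$ be generic, and assume that $I_\Lam$ has a $K$-type in common with $V^{\otimes d}$. Put $\la_{j'}=-\la_j=\Lam_{j'}$ and $\ell_j=\la_j+n-j$ for $j\leq n$, and let the other entries of $\la$ be zero. Let $T$ be a path from $\la$ to $\Lam$, and define $\Phi_T(a_\bt)$ for regular $\bt\in i\R^n$ by \eqref{eq:main}. Then the functions
\[
j'\circ I_\Lam(a_\bt)\circ j,\qquad j\in\Hom_K(V^{\otimes d},I_\Lam),\quad j'\in\Hom_K(I_\Lam,V^{\otimes d}),
\]
are exactly the functions $w'\,\Phi_T(a_\bt)\,w$ with $w,w'\in\End_K(V^{\otimes d})$.
\end{theorem}

\begin{proof}
By Frobenius reciprocity the inducing representation of $M$ occurs in $V^{\otimes d}$. So $\Lam-\la$ has nonnegative integer entries with sum $d$, and a path exists.

For any label $\Lam'$, the filtration of $V$ as a module for the minimal parabolic subgroup gives a filtration of $I_{\Lam'}\otimes V$. Its quotients are the $I_{\Lam'+e_i}$, where $i$ runs over the indices for which $\Lam'+e_i$ is a label. The operator $\Om$ acts on them by $(\Lam'+\rho)_i$. Generically these numbers are distinct, so the filtration splits and Pieri's rule holds. Hence the proof of \eqref{eq:fusion} applies to $I_\la\otimes V^{\otimes d}$, with $\iota_T^\ast$ replaced by the projection along the other summands.

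The spherical principal series $I_\la$ is irreducible for generic $\la$, see \cite{Kost}. So the $K$-fixed vectors of $I_\la$ and of its contragredient are cyclic. The proof of Theorem~\ref{thm:main}(ii) applies to $I_\la\otimes V^{\otimes d}$ and to its contragredient, and this describes all $j$ and $j'$.

Finally, the spherical function $\phi_\la$ of $I_\la$ is given by \eqref{eq:BK} with complex $\ell_j$, see \cite{Hoog}. It extends holomorphically to a neighbourhood of the identity in $\GL_N(\C)$. Formula \eqref{eq:R2} remains valid, since the Taylor coefficients of $f_j$ are polynomial in $\ell_j$. The proof of Theorem~\ref{thm:det} is local, so it applies for small regular real $\bt$. The result for imaginary $\bt$ follows by analytic continuation.
\end{proof}

Matrix coefficients of the principal series are entire in the continuous parameters. So for non-generic $\Lam$ they are limits of the functions in Theorem~\ref{thm:noncompact}. We have not evaluated these limits.

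\appendix

\section{Parabolic descent of radial parts}\label{sec:app}

The argument below is a local variant of Harish-Chandra's descent of orbital integrals to a Levi subgroup. We keep the notation and assumptions of Proposition~\ref{prop:mult}, and write $K$ for $K_U$. Throughout, $g\in G_U$ and $h\in L$ are near $g_0$, elements of $K$ are near the identity, and elements of $\Ln$ and $\bar\Ln$ in exponents are near zero.

Since $\tau(h)\neq0$ we have $\Ln=\Ln_+\oplus\Ad(h^{-1})\Ln_+$, and similarly for $\bar\Ln$. So the multiplication map $K\times L\times K\to G_U$ is a submersion. By counting dimensions, its fibres are locally the orbits of $(K\cap L)\times(K\cap L)$. Hence a function on $L$ which transforms under $K\cap L$ by the restrictions of characters $\chi_1,\chi_2$ of $K$ has a unique equivariant extension. Moreover, we can write
\begin{equation*}
g=k\,h\,e^Xe^{\bar X},\qquad k\in K,\quad h\in L,\quad X\in\Ln_+,\quad\bar X\in\bar\Ln_+,
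\end{equation*}
uniquely up to moving an element of $K\cap L$ from $k$ to $h$. The submanifold $\Sigma=\{X=0\}$ equals $KL\exp(\bar\Ln)$, so it is stable under right translation by $L$ and by $\exp(\bar\Ln)$.

Let $\cS$ be the space of germs at $g_0$ of generalised functions which transform by $\chi_1$ under left translation by $K$, and which are finite sums of smooth functions times derivatives of the Dirac function $\de_0(X)$. It is stable under $\cU(\Lg)$ and under multiplication by smooth left $K$-invariant functions, which we denote by $\psi$. Elements of $\cS$ can be restricted to submanifolds transversal to $\Sigma$. We define $S\in\cS$, and a map $B$ from $\cS$ to smooth functions on $L$, by
\begin{equation*}
S(k\,h\,e^Xe^{\bar X})=\chi_1(k)F(h)\,\de_0(X),\qquad(BS')(h)=\mathrm{sgn}\,\tau(g_0)\int_{\Ln_-}S'(e^Xh)\,dX .
\end{equation*}

\begin{lemma}\label{lem:descent}
\begin{enumerate}[\rm(i)]
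\item We have $\bar\Ln S=0$ and $B(\Ln\cS)=0$. If $\psi$ vanishes on $\exp(\Ln)L$, then $B(\psi\cS)=0$.
\item For $u\in\cU(\Ll)$ we have $B(\psi\,uS)=\psi\vert_L\cdot u(\tau F\vert_L)$.
\item Let $D$ be a finite sum of operators $\psi u$, $u\in\cU(\Lg)$, which commutes with right translations by $K$. Then $B(DS)=\tau\cdot(DF)\vert_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\cS$ without derivatives of $\de_0$ are the sections of a line bundle over $K\backslash\Sigma$, namely the bundle given by $\chi_1$ twisted by the determinant of the normal bundle. The abelian group $\exp(\bar\Ln)$ acts on this bundle. Its orbits in $K\backslash\Sigma$ are the orbits of $\exp(\bar\Ln_+)$, and $S$ is invariant under $\exp(\bar\Ln_+)$ by definition. The stabiliser $h^{-1}\exp(\bar\Ln_+)h$ of a point acts trivially on the fibre, because it acts unipotently on the normal space and $\chi_1$ is trivial on unipotent elements. Hence $\bar\Ln S=0$.

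Let $S'\in\cS$. As $\Ln$ is abelian, $S'(e^Xh)$ depends only on the class of $X\in\Ln$ modulo $\Ln_+$. Right translation by $\exp(\Ln)$ therefore translates the variable of integration in $BS'$, so $B(\Ln\cS)=0$. The last statement of (i) holds because $B$ only involves the restriction to $\exp(\Ln)L$.

Next define the smooth function
\begin{equation*}
(\mathrm{Av}\,S')(g)=\int_{\Ln_+}S'(ge^X)\,dX .
\end{equation*}
Since $he^X=e^{\Ad(h)X}h$, a linear change of variables gives
\begin{equation}\label{eq:BAv}
BS'=\tau\cdot(\mathrm{Av}\,S')\vert_L .
\end{equation}
In particular $BS=\tau F\vert_L$. The map $B$ commutes with right translations by $L$. These preserve $\Sigma$, so for $u\in\cU(\Ll)$ the element $uS$ contains no derivatives of $\de_0$. Hence $B(\psi\,uS)=\psi\vert_L\,B(uS)$, and (ii) follows.

For (iii) we show that $\mathrm{Av}\,S=F$. For $k\in K\cap L$ the definition of $S$ gives
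\[
S(gk)=\chi_2(k)\,\det\bigl(\Ad(k)\vert_{\Ln_+}\bigr)\,S(g).
\]
So, for fixed $g$, the generalised function $k\mapsto\chi_2(k)^{-1}S(gk)$ on $K$ defines a density on $K/\bigl((K\cap L)\exp(\bar\Ln_+)\bigr)$, supported at one point near the origin. Its total mass, computed in the chart $\exp(\Ln_+)$, is $(\mathrm{Av}\,S)(g)$. The total mass is invariant under left translation, so $(\mathrm{Av}\,S)(gk)=\chi_2(k)(\mathrm{Av}\,S)(g)$ for all $k\in K$. Thus $\mathrm{Av}\,S$ is equivariant with the same characters as $F$. It agrees with $F$ on $L$, hence near $g_0$.

Finally, $D$ commutes with right translations by $\exp(\Ln_+)\subset K$, and so with $\mathrm{Av}$. Therefore $\mathrm{Av}(DS)=DF$, and (iii) follows from \eqref{eq:BAv}.
\end{proof}

\end{document}
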